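# A short proof that graphical C(7) groups contain free subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber proved that a group with a graphical C(7) presentation is trivial, is infinite cyclic, or contains a non-abelian free subgroup. We give a short elementary proof that treats finite and infinite presentations together. It uses neither hyperbolicity nor asphericity. The only results quoted are van Kampen's lemma and Euler's formula.

## 1. Introduction

Let $\Gamma$ be a graph whose edges are oriented and labelled by a set $S$. A *letter* is an element of $S\sqcup S^{-1}$, and an edge traversed backwards reads the inverse letter. We assume that the labelling is *reduced*: a given word labels at most one path starting at a given vertex. The group $G=G(\Gamma)$ is the quotient of the free group $F(S)$ by the normal closure of the labels of all closed paths.

A *piece* is a word that can be read from two inequivalent vertices. The empty word also counts as a piece. Subwords and inverses of pieces are pieces. A *path of $k$ pieces* is a path whose label is a concatenation of at most $k$ pieces. Our hypothesis is:

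> $(\ast)$ Every closed path of six pieces is null-homotopic in $\Gamma$.

If "equivalent" means "equal", this is the graphical **C(7)** condition. If it means "in the same orbit under the label-preserving automorphisms of $\Gamma$", it is the **Gr(7)** condition.

**Theorem 1** (Gruber [2, Theorem 3.1]). *If $\Gamma$ satisfies C(7), then $G$ is trivial, is infinite cyclic, or contains a free group of rank two.*

We make no finiteness assumption on $\Gamma$, its components, or $S$. The same method proves the companion result.

**Theorem 2** (Gruber [2, Theorem 3.4]). *Let $S$ be finite. Suppose that $\Gamma$ satisfies Gr(7) and has infinitely many pairwise non-isomorphic components that are not trees. Then $G$ contains a free group of rank two.*

Taking $\Gamma$ to be a disjoint union of cycles, Theorem 2 covers all infinite classical C(7) presentations on finitely many generators.

### Previous proofs

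I know of two proofs of Theorem 1.

- **Gruber [2]** takes $S$ finite and gives two separate arguments.
  - If there are finitely many simple cycles, he proves that $G$ is hyperbolic and deduces from an asphericity theorem that it is torsion-free. He then applies Gromov's theorem on free subgroups of hyperbolic groups.
  - Otherwise he finds infinitely many disjoint cycles and matches their "opposite edges" by the pigeonhole principle. He then performs surgery on diagrams over an enlarged presentation, with a separate analysis of "bottle necks".
- **Gruber and Sisto [4]** allow any $S$ and prove more: $G$ is trivial, infinite cyclic, or acylindrically hyperbolic. They construct a hyperbolic space and a WPD element acting on it. Free subgroups then come from the general theory in [1].

Gruber [3] also constructs free subgroups under C(6)-type conditions when there are sufficiently many relators or components. That hypothesis does not cover Theorem 1.

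### What is new

The statements are known, and the contribution is the proof. We multiply labels of paths in $\Gamma$ whose endpoints are at least three pieces apart. At *every second* junction we insert a piece of length at most three, chosen so that nothing can cancel there, whichever paths are used. We call this device a *jump*.

A relator can then overlap a minimal such product in only three pieces, whereas Greendlinger's lemma requires four. One cycle of pieces in $\Gamma$ is enough to produce all the jumps we need. This removes the division into finite and infinite presentations, all hyperbolic geometry, the asphericity theorem, and the surgery on diagrams over an enlarged presentation.

Several ingredients are borrowed. Measuring distance in pieces, and minimizing area over all paths with given endpoints, come from [2]. In [3], paths with endpoints three pieces apart are joined without cancellation by finding vertices with no outgoing letter in common. Jumps replace that requirement. Lemma 3 below is a standard form of Greendlinger's lemma (compare [2] and [7, Theorem 6.10]), and its face-merging step is due to Ollivier [6]. We prove it in full in Section 5.

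## 2. Chains are nontrivial

Sections 2 and 5 hold for either meaning of "equivalent".

If $w=1$ in $G$, let $\operatorname{Area}(w)$ be the least $k$ such that $w$ equals, in $F(S)$, a product of $k$ conjugates of labels of closed paths. Free reduction does not change the area.

**Lemma 3.** *Let $w$ be a nonempty reduced word with $w=1$ in $G$. Then there are a decomposition $w=adb$ and a concatenation $v$ of three pieces such that $dv$ labels a closed path that is not null-homotopic, and*
$$\operatorname{Area}(av^{-1}b)<\operatorname{Area}(w).$$

We use the following terms.

- A letter is *missing* at a vertex if it cannot be read from that vertex.
- Two vertices in the same component are *far* from each other if no path of two pieces joins them.
- A *jump* $(y,z,y')$ consists of two vertices and a nonempty reduced piece $z$, such that the first letter of $z$ is missing at $y$ and the first letter of $z^{-1}$ is missing at $y'$.
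- A *block from $x$ to $x'$* is a word $pzq$, where $(y,z,y')$ is a jump, $x$ is far from $y$, $x'$ is far from $y'$, $p$ labels a path from $x$ to $y$, and $q$ labels a path from $y'$ to $x'$.
- A *chain* is a nonempty product of blocks in which the last vertex of each block is inequivalent to the first vertex of the next. Its *ends* are the first vertex of its first block and the last vertex of its last block.

Inverses of blocks are blocks, so inverses of chains are chains.

**Proposition 4.** *Every chain is nontrivial in $G$.*

*Proof.* Suppose that $\prod_{i=1}^n p_iz_iq_i=1$ in $G$, where the $i$-th block goes from $x_i$ to $x_i'$. Replacing a path by another with the same endpoints does not change the element of $G$. Keeping all endpoints and jumps fixed, choose the paths so that the product has least area. We may take them to be reduced.

Nothing cancels next to $z_i$, by the definition of a jump. The word that cancels between $q_i$ and $p_{i+1}$ can be read from both $x_i'$ and $x_{i+1}$, so it is a piece. Thus each $p_i$ and each $q_i$ loses at most one piece. Since their endpoints are far apart, the remaining words $\bar p_i,\bar q_i$ are not pieces, and in particular are nonempty. Hence
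$$w=\bar p_1z_1\bar q_1\;\bar p_2z_2\bar q_2\cdots\bar p_nz_n\bar q_n$$
is nonempty and reduced. Write $w=adb$ as in Lemma 3, and let $\gamma$ be the closed path labelled $dv$.

We claim that the overlap $r$ of $d$ with any factor $\bar p_i$ or $\bar q_i$ is a piece. Suppose not, and write $d=d_1rd_2$. The word $r$ is read both on $\gamma$ and on the path chosen for that factor. The two readings start at equivalent vertices, so we may assume that they coincide. (In the Gr(7) case, move $\gamma$ by an automorphism.) Reroute the chosen path the other way round $\gamma$, replacing $r$ by $d_1^{-1}v^{-1}d_2^{-1}$. The new product is freely equal to $av^{-1}b$, which has smaller area. This contradiction proves the claim.

It follows that $d$ contains no whole factor $\bar p_i$ or $\bar q_i$. So $d$ lies within some $\bar q_i\bar p_{i+1}$ or some $\bar p_iz_i\bar q_i$, and is a concatenation of three pieces. Then $\gamma$ is a closed path of six pieces, contradicting $(\ast)$. ∎

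**Corollary 5.** *Let $g_1,\dots,g_4$ be chains such that no end of $g_i$ is equivalent to an end of $g_j$ for $i\ne j$. Then $g_1g_2$ and $g_3g_4$ freely generate a free subgroup of $G$.*

*Proof.* Expand a nonempty reduced word in $g_1g_2$ and $g_3g_4$ as a product of the $g_i^{\pm1}$. Consecutive factors have different indices, so the product is a chain. ∎

The next lemma supplies far vertices.

**Lemma 6.** *Let $\Delta\subseteq\Gamma$ be a connected subgraph whose edges are labelled by pieces. Let $C$ be a simple cycle in $\Delta$, and let $y$ be a vertex of $\Delta$.*

1. *Some vertex of $C$ is far from $y$.*
2. *If $x\in\Delta$ is far from $y$, then so are all but at most one of its neighbours in $\Delta$.*

*In particular, two adjacent vertices of $C$ are far from $y$.*

*Proof.* (1) Otherwise, join $y$ to each vertex of $C$ by a path of two pieces. Each edge of $C$, together with the paths to its endpoints, forms a closed path of five pieces. All these closed paths are null-homotopic by $(\ast)$. Hence so is $C$, which is absurd.

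(2) Otherwise, two different neighbours of $x$ are joined to $y$ by paths of two pieces. These paths avoid $x$, because $x$ is far from $y$. Together with the two edges at $x$, they form a closed path of six pieces. It traverses each of those two edges exactly once, so it is not null-homotopic. This contradicts $(\ast)$. ∎

## 3. Proof of Theorem 1

In this section "equivalent" means "equal". Let $P$ be the subgraph of $\Gamma$ formed by the edges labelled by pieces.

Suppose first that $P$ is a forest, and extend it to a spanning forest of $\Gamma$. Then $G$ has a presentation with one relator for each edge outside this forest, namely the label of the cycle that the edge closes. The label of such an edge is not a piece, so it occurs nowhere else in $\Gamma$. Each relator therefore just eliminates its own generator. So $G$ is free, and the theorem holds.

Otherwise, let $\Delta$ be a component of $P$ containing a simple cycle $C$. By $(\ast)$, $\Delta$ has no loops or multiple edges. Let $L=L^{-1}$ be the set of letters read in $\Delta$. An edge that meets $\Delta$ and has its label in $L$ lies in $\Delta$.

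Call a vertex of $\Delta$ *deficient* if some letter of $L$ is missing at it. Call a letter of $L$ *total* if it is missing nowhere in $\Delta$.

Some vertex is deficient. Otherwise the label of $C$ could be read from every vertex of $\Delta$, and would be a piece. Also $|L|\ge4$, since $|L|=2$ would force $\Delta=C$, with no deficient vertex.

**Step 1. Every deficient vertex $y$ starts a jump $(y,z,y')$ with $y'\in\Delta$.**

We need a reduced piece $z$ over $L$ whose first letter is missing at $y$, such that the first letter of $z^{-1}$ is not total.

If some $t\in L$ is missing at $y$ and $t^{-1}$ is not total, take $z=t$. So assume that every letter of $L$ missing at $y$ has a total inverse. Fix such a letter $t$, and a letter $u\in L\setminus\{t,t^{-1}\}$.

- Suppose that one of $u^{\pm1}$ is total, say $u$. Take $z=tut^{-1}$. Since $t^{-1}$ is total, $t$ can be read from at least two vertices of $\Delta$. So can $z$, because $u$ and $t^{-1}$ are total. The word $z^{-1}$ begins with $t$, which is not total.
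- Suppose that neither of $u^{\pm1}$ is total. By our assumption, neither is missing at $y$. Take $z=tu$. The word $z^{-1}=u^{-1}t^{-1}$ can be read both from $y$ and from the end of the $u$-edge at $y$. Its first letter is not total.

**Step 2. There are four distinct vertices $x_1,\dots,x_4$, each far from some deficient vertex.**

Take a deficient vertex $y$. Lemma 6 gives adjacent vertices $x_1,x_2$ of $C$ that are far from $y$.

If $x_1$ is deficient, Lemma 6 gives two vertices $x_3,x_4$ far from $x_1$. They differ from $x_1$ and from its neighbour $x_2$.

If $x_1$ is not deficient, it has at least four neighbours in $\Delta$. By Lemma 6(2), three of them are far from $y$, and we take these as $x_2,x_3,x_4$.

**Step 3. The free subgroup.**

For each $i$, take a deficient vertex $y_i$ far from $x_i$, and a jump $(y_i,z_i,y_i')$ from Step 1. Lemma 6 gives two distinct vertices far from $y_i'$. So there are two blocks $A_i,B_i$ that start at $x_i$ and finish at distinct vertices. Then $g_i=A_iB_i^{-1}$ is a chain with both ends at $x_i$. By Corollary 5, $g_1g_2$ and $g_3g_4$ generate a free group of rank two. ∎

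## 4. Proof of Theorem 2

To each component of $\Gamma$ associate the set $L$ of letters read in it, and the set $T\subseteq L$ of letters missing nowhere in it. Since $S$ is finite, there are four pairwise non-isomorphic components $\Delta_1,\dots,\Delta_4$, each containing a cycle, with the same pair $(L,T)$.

Vertices of different $\Delta_i$ are inequivalent, so any word that can be read in two of them is a piece. In particular every letter of $L$ is a piece. We have $T\ne L$, since otherwise the label of a cycle of $\Delta_1$ could be read in $\Delta_2$. As in Section 3, it follows that $|L|\ge4$.

If some $t\in L$ has $t,t^{-1}\notin T$, put $z=t$. Otherwise $T$ contains at least one letter from each inverse pair in $L$. In that case choose $t\in L\setminus T$ and $u\in T\setminus\{t^{-1}\}$, and put $z=tut^{-1}$.

In both cases $z$ can be read in every $\Delta_i$, so it is a piece. The first letters of $z$ and $z^{-1}$ are not in $T$. Hence there is a jump $(y_i,z,y_i')$ with $y_i,y_i'\in\Delta_i$ for each $i$. By Lemma 6 it extends to a block $g_i$ with both ends in $\Delta_i$. Now apply Corollary 5. ∎

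## 5. Proof of Lemma 3

A *diagram* is a finite, connected, simply connected planar 2-complex with labelled edges. We use van Kampen's lemma and its converse [5, Section V.1]:

- If a reduced word is a product in $F(S)$ of $k$ conjugates of cyclically reduced relators, then it is the boundary label of a diagram with at most $k$ faces, each labelled by a relator.
- The boundary label of any diagram with $k$ faces is a product in $F(S)$ of $k$ conjugates of its face labels or their inverses.

Let $k=\operatorname{Area}(w)$. Closed paths can be cyclically reduced. So $w$ bounds a diagram $D$ with $k$ faces, each bearing a nonempty cyclically reduced label of a closed path in $\Gamma$. These closed paths are not null-homotopic.

**(a) A common subpath of the boundaries of two distinct faces is labelled by a piece.**

Read both boundaries starting along this subpath, obtaining words $sr_1$ and $sr_2$, where $s$ is a letter. If the label of the subpath is not a piece, these words label closed paths based at equivalent vertices. We may take the two vertices to be equal, and then $r_1r_2^{-1}$ labels a closed path. Deleting the first edge of the subpath merges the two faces into one face with this label. Hence $\operatorname{Area}(w)<k$, a contradiction.

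**(b) Choice of a subdisc.**

A *region* is a face of $D$ or the outside of $D$. The boundary path of the outside is the based path reading $w$. Consider pairs $(R,c)$ in which $R$ is a region and $c$ is a simple closed subpath of $\partial R$ enclosing a disc $E\subseteq D$ that does not contain $R$. Such a pair exists with $R$ the outside, because $w$ is nonempty and reduced. Choose a pair for which $E$ has the fewest faces.

No edge has the same face $\Pi$ of $E$ on both sides. Indeed, suppose that $\partial\Pi=ec_1e^{-1}c_2$ for an edge $e$. The paths $c_1,c_2$ are closed, nonempty and reduced. Take a simple closed curve that crosses $e$ once and otherwise runs in the interior of $\Pi$. It encloses one of $c_1,c_2$. A simple closed subpath of that one bounds a disc in $E$ not containing $\Pi$, contrary to minimality.

**(c) Euler's formula.**

Let $o$ be the initial vertex of $c$. Call $o$ and the vertices of degree at least 3 in $E$ *nodes*. All other vertices of $E$ have degree 2, since face labels are cyclically reduced. The nodes cut the 1-skeleton of $E$ into *arcs*. Exterior arcs are subpaths of $c$. Interior arcs are labelled by pieces, by (a) and (b).

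For a face of $E$, let $i$ and $j$ be its numbers of interior and exterior arcs. We claim that some face has $j=1$ and $i\le3$. Suppose not. Then $i+2j\ge6$ for all faces but at most one:

- If $j=0$, then $i\ge7$ by $(\ast)$.
- If $j=1$, then $i\ge4$ by assumption.
- If $j\ge3$, there is nothing to prove.
- If $j=2$, then $i\ge2$, unless the two exterior arcs are consecutive in the boundary of the face. In that case they meet at a node of degree 2, which must be $o$. This happens for at most one face, and that face has $i+2j\ge4$.

Let $E$ have $N$ nodes, $M$ arcs and $K$ faces. Summing over faces gives $2M=\sum(i+2j)\ge6K-2$. Summing degrees gives $2M\ge3N-1$. Euler's formula now yields
$$6=6N-6M+6K\le(4M+2)-6M+(2M+2)=4.$$
This contradiction proves the claim.

**(d) Conclusion.**

We have found a face $\Pi$ of $E$ with label $dv$, where $d$ labels a subpath of $c$ and $v$ is a concatenation of three pieces. If $R$ were a face, then $d$ would be a piece by (a), contradicting $(\ast)$. So $R$ is the outside, and $w=adb$ for some words $a,b$.

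Remove the interior of $\Pi$ and one edge of its exterior arc. This leaves a diagram with $k-1$ faces whose boundary label is freely equal to $av^{-1}b$. Hence $\operatorname{Area}(av^{-1}b)<k$. ∎
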